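# The growth deficit of random groups, up to the collapse threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ollivier proved that a random quotient of a free or torsion-free hyperbolic group, at fixed subcritical density, has growth exponent tending to that of the original group. We determine the size of the loss. For free groups we obtain an asymptotic formula with explicit constant. For hyperbolic groups we determine it up to factors polynomial in the relator length. Both results hold until the number of relators is within a polynomial factor of the collapse threshold.

## 1. Introduction

Let $\Gamma$ be a non-elementary torsion-free hyperbolic group with generating set $S=\{a_1^{\pm1},\dots,a_m^{\pm1}\}$, and put $q=2m-1$. Let $B_n$ be the ball of radius $n$ and $\omega=\lim|B_n|^{1/n}$ the growth rate.

Fix a set $\Omega_\ell\subseteq B_\ell$ with $|\Omega_\ell|\ge\omega^\ell$. Examples are the ball, the sphere and, in a free group, the set of cyclically reduced words of length $\ell$. Choose $r_1,\dots,r_N$ independently and uniformly in $\Omega_\ell$, where $N=N(\ell)\ge1$, and set
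$$G=\Gamma/\langle\!\langle r_1,\dots,r_N\rangle\!\rangle,\qquad \theta=N\omega^{-\ell/2}.$$
Let $\omega_G$ be the growth rate of $G$ with respect to $S$, and $\operatorname{gr}(G)=\log_q\omega_G$ its growth exponent. *Density $d$* means $N=\lfloor q^{d\ell}\rfloor$. We write "a.a.s." for "with probability tending to 1 as $\ell\to\infty$", and $X\sim Y$ if $X/Y\to1$ in probability.

### Previous results

The quotient is a.a.s. infinite hyperbolic at density $d<\operatorname{gr}(\Gamma)/2$, and it collapses above that density (Gromov [Gr], Ollivier [O1]). Extending a small cancellation result of Shukhov [Sh], Ollivier [O2] proved that for fixed $d<\operatorname{gr}(\Gamma)/2$ and fixed $\varepsilon>0$, a.a.s.
$$\operatorname{gr}(G)\ge\operatorname{gr}(\Gamma)-\varepsilon .$$
To my knowledge this is the best growth estimate known at general subcritical density. In the other direction, Arzhantseva and Lysenok [AL] proved that $\omega_G<\omega$ for every proper quotient. Related estimates concern periodic quotients [Cou], weighted metrics at low density [H], and specially constructed quotients of acylindrically hyperbolic groups [DY].

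The critical density was studied by Duchin, Jankiewicz, Kilmer, Lelièvre, Mackay and Sánchez [D+], for spheres in free groups. They proved that $G$ is a.a.s. infinite hyperbolic if
$$\theta\le q^{-10^5\ell^{2/3}(\log_q\ell)^{1/3}}. \tag{1}$$
Following Kozma, they also proved that a.a.s. $|G|\le2$ if $\theta\ge\ell^{-1/4}\log_q\ell$.

### New results

There is an absolute constant $A$ for which the following statements hold. Put
$$\beta_n=q-1\quad(n\text{ even}),\qquad \beta_n=\frac{2\sqrt q\,(q-1)}{q+1}\quad(n\text{ odd}).$$

**Theorem A.** *Let $\Gamma$ be free on $a_1,\dots,a_m$, so that $\omega=q$. Let $\Omega_\ell$ be the ball, the sphere, or the set of cyclically reduced words of length $\ell$. Let $\ell_i$ be the cyclically reduced length of $r_i$. If $\theta\le\ell^{-A}$, then*
$$q-\omega_G\ \sim\ \Lambda:=\sum_{i=1}^N\beta_{\ell_i}\,\ell_i\,q^{-\ell_i/2}.$$
*For cyclically reduced words, $\Lambda=\beta_\ell\,\ell\,\theta$. If $N\to\infty$ and $J=\log_qN$, then*
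$$\Lambda\sim\frac{q-1}{q+1}\,J(\ell-J)\,\theta\cdot\begin{cases}\beta_\ell&\text{for the sphere},\\ \beta_\ell+q^{-1/2}\beta_{\ell-1}&\text{for the ball}.\end{cases}$$

For example, for reduced words of even length $\ell$ at any density $0<d<1/2$,
$$1-\operatorname{gr}(G)\sim\frac{(q-1)^2}{q(q+1)\ln q}\;d(1-d)\;\ell^2\,q^{-(1/2-d)\ell}.$$

**Theorem B.** *For any $\Gamma$ and $\Omega_\ell$ as above, if $\theta\le\ell^{-A}$, then a.a.s.*
$$\ell^{-2}\theta\ \le\ \omega-\omega_G\ \le\ \ell^{A/2}\theta .$$
*In particular $\operatorname{gr}(G)\to\operatorname{gr}(\Gamma)$ in probability throughout this range. At density $d<\operatorname{gr}(\Gamma)/2$, a.a.s.*
$$\operatorname{gr}(\Gamma)-\operatorname{gr}(G)=q^{-(\operatorname{gr}(\Gamma)/2-d)\ell+O(\log\ell)}.$$

**Corollary C.** *In the setting of Theorem A, $G$ is a.a.s. non-elementary hyperbolic.*

Theorems A and B sharpen Theorems 1 and 2 of [O2] and extend them into the critical density. Corollary C replaces (1) by a polynomial bound.

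The hypothesis $\theta\le\ell^{-A}$ is optimal apart from the value of $A$, which we do not determine. For spheres in free groups this follows from [D+]. For balls in any $\Gamma$, if $\theta\to\infty$, the birthday paradox gives a.a.s. a coincidence $r_j=r_is$ for each $s\in S$, so $G$ is trivial.

The main step is Proposition 3, which counts relations of all areas at once. We control repeated relators at a cost polynomial in $\ell$ per face, and we use planar separators instead of a local-to-global principle. The growth estimates then become problems about forbidden subwords.

## 2. Conventions and quoted results

The letter $C$ denotes positive constants depending only on $(\Gamma,S)$, and $\ell$ is large in terms of $(\Gamma,S)$. In Sections 2–4, constants implied by $O(\cdot)$ are absolute. Triangles in the Cayley graph are $\delta$-thin: points with the same image in the comparison tripod are within distance $\delta$.

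Order $S$, and identify each element of $\Gamma$ with its *normal form*, the lexicographically least geodesic word representing it. Subwords of normal forms are normal forms. For $0\le a\le b\le|w|$, let $w[a,b]$ be the subword of $w$ between positions $a$ and $b$. Let $w(a)$ be the element represented by $w[0,a]$.

Let $K$ be the kernel of $\Gamma\to G$. The *area* of $\kappa\in K$ is the least number of conjugates of the $r_i^{\pm1}$ with product $\kappa$.

We use the following facts.

**(F1)** $|B_n|\le C\omega^n$ [Coo].

**(F2)** Centralizers of nontrivial elements are infinite cyclic and undistorted. Suppose that $\operatorname{dist}(g^{-1}y,gy)\ge2\operatorname{dist}(y,gy)-4D$ and that $\operatorname{dist}(y,gy)$ is large in terms of $\delta,D$. Then the broken geodesic through the points $g^jy$, $j\in\mathbb Z$, is a quasi-geodesic with constants depending only on $\delta,D$. If two such lines are at finite Hausdorff distance, that distance is bounded in terms of $\delta,D$. See [BH, GH].

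**(F3)** There is a finite deterministic automaton, with all states accessible, whose paths from the initial state spell exactly the normal forms [E+].

**(F4)** (Growth quasi-tightness [AL].) There is a constant $E$ such that, for each $u\in\Gamma$, the normal forms with no subword in $B_EuB_E$ have growth rate less than $\omega$.

**(F5)** For $M\ge1$, every planar graph on $k$ vertices has a set of $O(k/\sqrt M)$ vertices whose removal leaves components with at most $M$ vertices [LT].

## 3. Diagrams

This section gives a form of Olshanskii's contiguity diagrams [Ols] and Ollivier's translators [O1], with bounded error per face.

An *$n$-gon* is a closed edge path in the Cayley graph, divided at vertices into $n$ geodesic sides, possibly of length zero. We view it as a map from the boundary of a disc.

A *$D$-band* of length $t\ge1$ is a pair of edge subpaths $\alpha,\alpha'$ of length $t$, lying in different sides and oriented along the polygon, such that
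$$\operatorname{dist}(\alpha(j),\alpha'(t-j))\le D\qquad(0\le j\le t).$$
A *system* of bands is a family that can be drawn in the disc as strips with disjoint interiors, using each boundary edge at most once.

**Lemma 1.** *There are an absolute constant $A_0$ and an integer $D=D(\delta)$ such that every $n$-gon, $n\ge3$, has a system of at most $A_0n$ $D$-bands covering all but at most $Dn$ edges.*

*Proof.* Fix an absolute $n_0$ such that $0.3\sqrt n-4\ge4(\log_2n+2)$ for $n>n_0$. Put $A_0=2n_0^2$, $D=\lceil A_0(\delta+1)\rceil$ and $\phi(n)=n-\sqrt n$. We prove the bounds $A_0\phi(n)$ and $D\phi(n)$ by induction.

Suppose $n\le n_0$. Triangulate the polygon by geodesics, and in each triangle join points with the same image in the tripod. Following these segments through the triangles pairs all but finitely many boundary points, without crossings. Paired points are within distance $n\delta$.

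Between two given sides, the pairing is an orientation-reversing isometry of intervals that takes vertices to vertices. Shrink these intervals so that their endpoints are vertices. This gives at most $n^2/2$ bands and leaves at most $2n^2$ edges uncovered.

Suppose $n>n_0$. Divide the polygon into four arcs with at least $\lfloor n/4\rfloor$ sides each. In the geodesic quadrilateral on their endpoints, some two opposite sides come within $2\delta$ of each other. By repeated bisection, each side of the quadrilateral lies within $\delta\lceil\log_2n\rceil$ of its arc. So two opposite arcs have vertices joined by a geodesic chord of length at most $2(\delta+1)(\log_2n+2)$.

The chord cuts the polygon into an $n_1$-gon and an $n_2$-gon, with $n_1+n_2=n+4$ and $n/4\le n_i<n$. Hence $\sqrt{n_1}+\sqrt{n_2}\ge1.3\sqrt n$, and
$$\phi(n_1)+\phi(n_2)\le\phi(n)-4(\log_2n+2).$$
Apply the induction hypothesis to both polygons and discard the bands that use the chord. The number of edges this uncovers is at most twice the length of the chord. Both bounds follow. ∎

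From now on, "band" means $D$-band.

Let $w$ be a concatenation of at most four geodesic words, representing an element of $K$ of area $k\ge1$. A *cactus* for $w$ consists of the following objects in the oriented 2-sphere.

- There are $k+1$ disjoint closed discs. One has boundary circle labelled $w$. The others, called *faces*, have boundary circles labelled by words $r_i^{\pm1}$.
- There are $k$ arcs, called *bridges*, which end at vertices of the circles and join the discs in a tree. Their interiors are disjoint from each other and from the discs. Each is labelled by a geodesic word, possibly empty.

The complement of these objects is an open disc. We require its boundary label to be trivial in $\Gamma$. An identity $w\prod_{j=1}^kg_jr_{i_j}^{\pm1}g_j^{-1}=1$ provides a cactus.

The boundary of the complementary disc is a polygon $P$. It has $2k$ *bridge sides*. It has at most $3k+4$ *circle sides*, obtained by cutting the circles at the ends of bridges, the base points of faces and the corners of $w$. Thus $P$ has at most $9k$ sides.

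**Lemma 2.** *There is a cactus for $w$ whose polygon has a system of at most $9A_0k$ bands, all between circle sides, covering all but $Ck$ edges of the circles. Moreover:*

(a) *Two vertices of $P$ that lie on faces labelled $r_i$ and $r_i^{-1}$, at the same position of $r_i$, have different images in the Cayley graph.*

(b) *If a band matches positions $a<b$ of $w$, then $w[a,b]$ equals an element of $B_D$ in $G$.*

*Proof.* Choose a cactus of minimal total bridge length. Let $[x,y]$ be a bridge side of $P$, and let $z$ be a vertex of a circle side. Deleting the bridge splits the cactus into two components. By symmetry, suppose that $z$ is in the component of $x$.

Draw an arc from $z$ to $y$ in the complementary disc, label it by a geodesic between their images, and delete the old bridge. The new arc cuts $P$ into two polygons, and deleting the bridge glues them together again. So the result is a cactus, and minimality gives $\operatorname{dist}(z,y)\ge\operatorname{dist}(x,y)$.

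It follows that any point of $[x,y]$ within $D$ of $z$ is within $D$ of an endpoint of $[x,y]$. Hence a band between a bridge side and a circle side has length at most $2D+1$. Apply Lemma 1 and discard all bands that use bridge sides. This proves the first assertion.

If (a) fails, join the two vertices by an arc with empty label. It divides the complementary disc into two regions with labels trivial in $\Gamma$. Thickening the arc merges the two faces into one region with freely trivial label. Van Kampen's lemma then shows that $w$ has area at most $k-2$, a contradiction.

For (b), every circle has its label in $K$. So any two paths along circles and bridges with the same endpoints have the same label in $G$. Compare $w[a,b]$ with a path along $P$ between the two matched vertices. ∎

## 4. Counting relations of every area

Let $K_k$ be the set of elements of $K$ of area $k$ and length at most $2\ell k$.

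**Proposition 3.** *There is an absolute constant $A_1\ge1$ such that, for large $\ell$ and any $N$, with probability at least $1-1/(\ell-1)$,*
$$\sum_{\kappa\in K_k}\omega^{-|\kappa|/2}\le(\ell^{A_1}\theta)^k\qquad\text{for all }k\ge1. \tag{2}$$

### 4.1. Predictable intervals

Let $\mathbf w$ be a list of at most $\ell^2$ elements of $B_\ell$, and let $w\in B_\ell$. An interval $[b,b+t]$ of $w$, with $t\ge1$, is *predictable given $\mathbf w$* if one of the following holds.

(i) In $\Gamma$ we have $w[b,b+t]=sy^{\pm1}s'$, where $s,s'\in B_D$ and $y$ is a subword of $w[0,b]$ or of a member of $\mathbf w$.

(ii) There are $a\ge0$ with $b-t\le a\le b$, and $g\ne1$, such that $\operatorname{dist}(g\,w(a+j),w(b+j))\le D$ for $0\le j\le t$.

Define
$$Q(w\mid\mathbf w)=\max\ \ell^{-7(p+1)}\omega^{\tau-|w|},$$
where the maximum is over families of $p\ge0$ predictable intervals with disjoint interiors, and $\tau$ is their total length.

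**Lemma 4.** $\sum_{w\in B_\ell}Q(w\mid\mathbf w)\le1/\ell$.

*Proof.* We first show that, given $\mathbf w$ and $w[0,b]$, at most $\ell^5$ words can occupy a predictable interval starting at $b$. Such a word is a normal form, so it suffices to count its possible values in $\Gamma$. Case (i) gives at most $C\ell^4$ values.

In case (ii), there are at most $C\ell^2$ choices of $(a,t,g)$, because $g\,w(a)$ is within $D$ of $w(b)$. Fix one, and put $h=b-a$, $o=w(b)$ and $z=w(a+t)$. The point $w(b+t)$ is within $D$ of $gz$. So it suffices to show that $z$ has at most $C\ell$ possible values. Note that $\operatorname{dist}(o,z)\le\ell$.

Taking $j=0,h,t-h,t$ in (ii) gives
$$\operatorname{dist}\bigl(g^{\pm1}w(c),w(c\pm h)\bigr)\le D\qquad\text{for }c\in\{b,a+t\}.$$
If $h$ exceeds a suitable constant, (F2) therefore applies to both $y=o$ and $y=z$. The two orbits are at finite Hausdorff distance. So $z$ is within $C$ of the quasi-geodesic determined by $g$ and $o$, which leaves at most $C\ell$ values.

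Otherwise $o^{-1}go$ and $z^{-1}gz$ are nontrivial elements of bounded length. Once the latter is chosen, $o^{-1}z$ lies in a fixed coset of the centralizer of the former. By (F2), this again leaves at most $C\ell$ values. The bound $\ell^5$ follows.

Now bound the maximum defining $Q$ by a sum. A word with $p$ chosen intervals is a factorization $u_0x_1u_1\cdots x_pu_p$ with the $x_j$ predictable, and its term is $\ell^{-7(p+1)}\prod_j\omega^{-|u_j|}$. Given the preceding factors, each $x_j$ has at most $\ell^5$ values. By (F1), $\sum_{u\in B_\ell}\omega^{-|u|}\le C\ell$. The total is at most
$$\sum_{p\ge0}\ell^{-7(p+1)}(C\ell)^{p+1}\ell^{5p}\le1/\ell.\qquad∎$$

For a sequence $\mathbf i=(i_1,\dots,i_n)$ of distinct indices, with $1\le n\le\ell^2$, put
$$X_j=\frac{\omega^\ell}{N}\,Q(r_{i_j}\mid r_{i_1},\dots,r_{i_{j-1}}),\qquad W(\mathbf i)=X_1\cdots X_n.$$
Lemma 4 and independence give $\mathbb E\,W(\mathbf i)\le(N\ell)^{-n}$. By Markov's inequality, with probability at least $1-1/(\ell-1)$,
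$$\sum_{\mathbf i}W(\mathbf i)\le1. \tag{3}$$
Assume (3) for the rest of this section. The remaining arguments are deterministic.

### 4.2. Schemes

A *scheme* consists of a finite set of faces $f$, with lengths $n_f\le\ell$, and a set of bands. Here a band is a pair of integer intervals $[a,a+t]\subseteq[0,n_f]$ and $[b,b+t]\subseteq[0,n_{f'}]$, together with a sign. We allow $f=f'$. All intervals in a given face must have disjoint interiors. The scheme is *planar* if the multigraph of faces and bands is planar.

A *solution* assigns to each face an index $i(f)$ with $|r_{i(f)}|=n_f$. For each band there must be $g\in\Gamma$ such that, for $0\le j\le t$,
$$\begin{aligned}\operatorname{dist}\bigl(g\,r_{i(f)}(a+j),\,r_{i(f')}(b+j)\bigr)&\le D&&\text{if the sign is }+,\\ \operatorname{dist}\bigl(g\,r_{i(f)}(a+j),\,r_{i(f')}(b+t-j)\bigr)&\le D&&\text{if the sign is }-.\end{aligned}$$
We further require $g\ne1$ when the sign is $+$, $i(f)=i(f')$ and $|a-b|<t$.

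The faces and the face-to-face bands of Lemma 2 form a planar scheme with a solution. Here positions on a face labelled $r_i^{\pm1}$ are measured along $r_i$. The sign of a band is $+$ exactly when its two faces have opposite exponents. The requirement $g\ne1$ follows from Lemma 2(a).

**Lemma 5.** *Consider a planar scheme with $k$ faces of total length $L$, and $e$ bands of total length $I$. It has at most*
$$C^k\,\ell^{9k+15e}\,\theta^k\,\omega^{L/2-I}$$
*solutions.*

*Proof.* Suppose first that $k\le\ell^2$. We prove the bound without the factor $C^k$.

Given a solution, list its distinct indices as $\mathbf i=(i_1,\dots,i_n)$, with multiplicities $m_1\ge\dots\ge m_n\ge1$. Put $m_{n+1}=0$. This ordering and the following summation by parts are taken from [O1]. By (3), every value of $W$ is at most 1, so
$$\prod_jX_j^{m_j}=\prod_jW(i_1,\dots,i_j)^{m_j-m_{j+1}}\le W(\mathbf i). \tag{4}$$

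From each band of length $t$ we select at most two subintervals, of total length at least $t-1$. Each will be predictable in its relator, given the earlier relators of the list.

- If $i(f)\ne i(f')$, select the interval whose index comes later. It satisfies (i).
- If $i(f)=i(f')$ and the sign is $+$, assume by symmetry that $a\le b$, and select $[b,b+t]$. It satisfies (i) if $a+t\le b$, and (ii) otherwise.
- If $i(f)=i(f')$ and the sign is $-$, the band matches positions by reflection about $\mu=(a+b+t)/2$. Select the parts of both intervals to the right of $\lceil\mu\rceil$. Their total length is at least $t-1$. Their mirror images lie to the left of $\mu$, so they satisfy (i).

Suppose that face $f$ receives $p_f$ intervals, of total length $\tau_f$. Then $\sum p_f\le2e$ and $\sum\tau_f\ge I-e$. If $i(f)=i_j$, then since $n_f\le\ell$,
$$X_j\ge\theta^{-1}\ell^{-7(p_f+1)}\omega^{\tau_f-n_f/2}.$$
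Multiply over all faces, and use (4) and $\omega\le\ell$. This gives
$$W(\mathbf i)\ge\theta^{-k}\ell^{-7k-15e}\omega^{I-L/2}.$$
Each list $\mathbf i$ arises from at most $k^k\le\ell^{2k}$ solutions. The bound now follows from (3).

For general $k$, apply (F5) with $M=\ell^2$. It gives a set of $O(k/\ell)$ faces. Delete all bands meeting these faces; their total length is $O(k)$. The scheme splits into schemes with at most $\ell^2$ faces each, the chosen faces being singletons. A solution restricts to a solution of each piece. Multiplying the bounds for the pieces proves the lemma, since the deleted bands cost a factor $\omega^{O(k)}$. ∎

### 4.3. Proof of Proposition 3

For each $\kappa\in K_k$, apply Lemma 2 to its normal form $w$. Cut $P$ at its corners and at the endpoints of bands. This gives $O(k)$ segments. Starting from the beginning of $w$, record the following data, called the *shape*:

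- whether each segment is a bridge side, a band interval or uncovered;
- the lengths of the segments other than bridge sides;
- which segments begin a face label, and the exponent of that label;
- the pairing of bridge sides and the pairing of band intervals.

Each pairing is non-crossing, so it is encoded by a bracket word of length $O(k)$. The recorded lengths are $O(k)$ nonnegative integers with sum at most $3\ell k$. Hence the number of shapes is at most
$$2^{O(k)}\binom{3\ell k+O(k)}{O(k)}\le\ell^{O(k)}.$$
The pairing of bridge sides determines how the segments form circles. So a shape determines a planar scheme with $k$ faces and $O(k)$ bands.

Fix a shape, and let $L$ and $I$ be as in Lemma 5. Let $I_1$ be the total length of the bands from a face to $w$, and $I_2$ that of the bands from $w$ to itself. Then
$$|\kappa|\ge I_1+2I_2,\qquad L\le2I+I_1+Ck.$$
Given a solution of the scheme, $\kappa$ is determined by:

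- two elements of $B_D$ for each band meeting $w$;
- one element of $B_t$ for each band of length $t$ from $w$ to itself;
- one letter for each uncovered edge of $w$.

By (F1), there are at most $C^k\omega^{I_2}$ choices. The shape therefore contributes at most
$$C^k\,\ell^{O(k)}\,\theta^k\,\omega^{L/2-I}\,\omega^{I_2}\,\omega^{-I_1/2-I_2}\le\bigl(C\ell^{O(1)}\theta\bigr)^k$$
to the sum in (2). Sum over shapes and use $\ell\ge C$. ∎

From now on, put
$$A=2A_1+10,\qquad\rho=\ell^{A_1+2}\theta,$$
and assume $\theta\le\ell^{-A}$. Then $\ell\rho\to0$ and $\rho^2\le\theta$. Our lower bounds on $\omega_G$ are proved on the event (2).

## 5. Proof of Theorem B

### 5.1. Forbidden subwords

Let $\mathcal F_k$ be the set of $x\in B_{2\ell k}$ such that $\operatorname{dist}(x,\kappa)\le|x|+2D$ for some $\kappa\in K_k$. We claim that (2) implies
$$\sum_{x\in\mathcal F_k}\omega^{-|x|}\le\rho^k. \tag{5}$$
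Fix $\kappa$ and $n=|x|$. By thinness of the triangle $1,x,\kappa$, the point $x$ is within $n-|\kappa|/2+2D+\delta$ of the midpoint of $[1,\kappa]$. So there are at most $C\omega^{n-|\kappa|/2}$ choices of $x$. Summing over $n\le2\ell k$ and $\kappa\in K_k$ gives at most $C\ell k(\ell^{A_1}\theta)^k\le\rho^k$, as claimed. In particular, $\mathcal F_k$ does not contain the empty word.

**Lemma 6.** *Distinct normal forms with no subword in $\bigcup_k\mathcal F_k$ have distinct images in $G$.*

*Proof.* Suppose that $u\ne v$ have the same image. Choose subwords $x$ of $u$ and $y$ of $v$, possibly empty, and $s,s'\in B_D$, such that
$$\kappa=xsy^{-1}s'\in K\setminus\{1\}$$
and $|x|+|y|$ is minimal. By symmetry, assume $|x|\ge|y|$. Let $k$ be the area of $\kappa$, and apply Lemma 2 to $w=xsy^{-1}s'$.

Suppose that a band from $w$ to itself has length $t>D+2$. Its intervals cannot lie in $s$ or $s'$.

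If both intervals lie in $x$, apply Lemma 2(b) to the second outermost pair of matched vertices. We obtain a proper subword $x'$ of $x$, with $|x'|\ge2t-2>D$, and $c\in B_D$ with $x'c^{-1}\in K$. This element is nontrivial, contradicting minimality. The same argument applies if both intervals lie in $y^{-1}$.

If one interval lies in $x$ and the other in $y^{-1}$, use an interior pair of matched vertices. We obtain factorizations $x=x_1x_2$ and $y=y_1y_2$, with $x_1,x_2$ nonempty, and $c\in B_D$, such that
$$\kappa_2=x_2sy_2^{-1}c^{-1}\in K.$$
Put $\kappa_1=x_1cy_1^{-1}s'$. Then $\kappa=x_1\kappa_2x_1^{-1}\kappa_1$. So $\kappa_1\in K$, and one of $\kappa_1,\kappa_2$ is nontrivial. This again contradicts minimality.

Thus all but $Ck$ edges of $w$ are matched with faces, and $|w|\le\ell k+Ck\le2\ell k$. Hence $\kappa\in K_k$. Since $\operatorname{dist}(x,\kappa)\le|y|+2D$, we get $x\in\mathcal F_k$. ∎

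The next lemma is a classical counting induction. Compare Adian's argument as presented in [Cou].

**Lemma 7.** *Let $\xi$ be a random infinite word and $\mathcal F$ a set of nonempty words. Suppose that, conditionally on any prefix of $\xi$, the next letters spell $x\in\mathcal F$ with probability at most $\pi(x)$. Let $p_n$ be the probability that $\xi[0,n]$ has no subword in $\mathcal F$. If $0<\eta<1$ and*
$$\sum_{x\in\mathcal F}\pi(x)(1-\eta)^{-|x|}\le\eta,$$
*then $p_n\ge(1-\eta)p_{n-1}$ for all $n\ge1$.*

*Proof.* Consider the event that the first forbidden subword ends at position $n$. By induction,
$$p_{n-1}-p_n\le\sum_{|x|\le n}\pi(x)\,p_{n-|x|}\le p_{n-1}\sum_x\pi(x)(1-\eta)^{1-|x|}\le\eta\,p_{n-1}.\qquad∎$$

### 5.2. The lower bound on $\omega_G$

The automaton of (F3) has spectral radius $\omega$. Call a strongly connected component *maximal* if its spectral radius is $\omega$.

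On a maximal component, take a positive right eigenvector $\psi$. Consider the Parry Markov chain, which follows an edge $v\to v'$ with probability $\psi(v')/(\omega\psi(v))$. Given its initial state, each path of length $n$ has probability between $C^{-1}\omega^{-n}$ and $C\omega^{-n}$. Its label is a normal form and determines the path.

Apply Lemma 7 to this chain, with $\mathcal F=\bigcup_k\mathcal F_k$ and $\pi(x)=C_1\omega^{-|x|}$ for a suitable constant $C_1$. Take $\eta=4C_1\rho$. Then $(1-\eta)^{-2\ell}\le2$, so by (5) the sum in Lemma 7 is at most $C_1\sum_{k\ge1}(2\rho)^k\le\eta$.

Hence at least $C^{-1}\omega^n(1-\eta)^n$ normal forms of length $n$ avoid $\mathcal F$. By Lemma 6,
$$\omega-\omega_G\le\omega\eta\le\ell^{A/2}\theta.$$

### 5.3. The upper bound on $\omega_G$

Put $n_1=\lceil\ell/2\rceil+2E+1$. By (F1), a given relator is shorter than $n_1$, or shares its prefix of length $n_1$ with another relator, with probability at most $C\theta$. So a.a.s. the relators have at least $N/2$ distinct prefixes $u$ of length $n_1$. Each has length at most $\ell-n_1$ in $G$.

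Fix a maximal component. The words read in it have growth rate $\omega$ and are closed under taking subwords. By (F4), for each prefix $u$, some $u'\in B_EuB_E$ is read in this component. (This use of (F4) follows [GMM].) We have
$$|u'|_G\le\ell-n_1+2E<n_1-2E\le|u'|\le n_1+2E,$$
so $u'$ is not geodesic in $G$. The map $u\mapsto u'$ has bounded fibres. Hence at least $N/C$ distinct words $u'$ have a common length and are read from a common state.

From any state, the chain reaches that state within $C$ steps with probability at least $1/C$. So in every block of $\ell$ steps, conditionally on the past, it reads one of the words $u'$ with probability at least $\theta/C$. The paths in this component whose labels are geodesic in $G$ therefore have growth rate at most $\omega(1-\theta/C)^{1/\ell}$.

The non-maximal components have spectral radius at most a fixed $\omega'<\omega$. Every element of $G$ has a geodesic representative that is a normal form in $\Gamma$, and its path visits boundedly many components. Thus
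$$\omega_G\le\max\bigl\{\omega',\ \omega(1-\theta/C)^{1/\ell}\bigr\}\le\omega-\ell^{-2}\theta .$$
This proves Theorem B. ∎

**Proof of Corollary C.** Let $\kappa\in K$ have area $k\ge1$. Either $|\kappa|>2\ell k$, or (2) gives $q^{-|\kappa|/2}\le(\ell^{A_1}\theta)^k\le q^{-k}$. In both cases $|\kappa|\ge2k$. This linear isoperimetric inequality makes $G$ hyperbolic. By Theorem B it has exponential growth, so it is non-elementary. ∎

## 6. Proof of Theorem A

Let $\Gamma$ be free, and let $\bar r_i$ be the cyclic reduction of $r_i$.

The number of cyclically reduced words of length $n\ge1$ lies between $q^n$ and $q^n+q$. Each is the cyclic reduction of exactly $(q-1)q^{j-1}$ reduced words of length $n+2j$, for every $j\ge1$. So, conditionally on their lengths, the $\bar r_i$ are independent uniform cyclically reduced words. Also
$$\mathbb P(\ell_i=\ell-h)\le Cq^{-h/2}. \tag{6}$$
It follows that $\mathbb P(\min_i\ell_i\le n)\le C\theta q^{n/2}$ and $\mathbb E\Lambda\le C\ell^2\theta$. Since also $\ell_i\le\ell$, a.a.s.
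$$\min_i\ell_i\ge\log_q\ell,\qquad \ell\theta/C\le\Lambda\le\ell^3\theta. \tag{7}$$
In Sections 6.1–6.3 we assume (7). In particular $\rho^2=o(\Lambda)$ and $\ell^2\Lambda\to0$.

Let $\xi$ be a uniformly random infinite reduced word, independent of the relators. A given reduced word of length $n$ occurs at a given position with probability $1/((q+1)q^{n-1})$. Conditionally on the preceding letters, this probability is at most $q^{-n}$.

The transition matrix of $\xi$ is symmetric, and its nontrivial eigenvalues are $\pm1/q$. So conditioning on a prefix changes the probability of any event beginning at least $\ell$ letters later by a factor $1+O(q^{-\ell})$.

### 6.1. The contribution of single relators

View each $\bar r_i$ as a labelled cycle. A *start* $\sigma$ consists of an index $i$, a vertex of that cycle and a direction. The two starts at a vertex have different first letters.

Let $u_\sigma$ be the word read from $\sigma$ whose length is

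- $\ell_i/2$, if $\ell_i$ is even and $\sigma$ has the larger of the two first letters;
- $\lfloor\ell_i/2\rfloor+1$, otherwise.

Replacing $u_\sigma$ by the complementary arc of the cycle either shortens a word, or keeps its length and lowers it lexicographically. So the lexicographically least geodesic words of $G$ contain no $u_\sigma$.

Conversely, put $\mathcal F=\{u_\sigma\}_\sigma\cup\bigcup_{k\ge2}\mathcal F_k$.

**Lemma 8.** *Distinct reduced words with no subword in $\mathcal F$ have distinct images in $G$.*

*Proof.* Suppose that $u\ne v$ have the same image. Choose subwords $x$ of $u$ and $y$ of $v$ with $xy^{-1}\in K\setminus\{1\}$ and $|x|+|y|$ minimal. Then $xy^{-1}$ is cyclically reduced and labels a loop without repeated vertices in the Cayley graph of $G$. Indeed, a cancellation or a repeated vertex would give a shorter pair. Let $k$ be its area.

If $k=1$, then $xy^{-1}$ is a cyclic permutation of some $\bar r_i^{\pm1}$. So $x$ and $y$ are read from the two starts at one vertex, and $|x|+|y|=\ell_i$. One of them begins with the corresponding $u_\sigma$.

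If $k\ge2$, take a van Kampen diagram with $k$ faces. The loop has no repeated vertices, so every boundary edge lies on a face. Hence $|x|+|y|\le\ell k$, and the longer of $x,y$ lies in $\mathcal F_k$. ∎

Occurrences of the words $u_\sigma$ come in clusters along a cycle. To count each cluster once, we record the preceding letter. A *pattern* is a pair $(a,\sigma)$ such that $au_\sigma$ is reduced and $a$ is not the letter preceding $\sigma$ on its directed cycle. The pattern *occurs* wherever $au_\sigma$ does.

There are $q-1$ patterns for each start. The sum of their probabilities of occurring at a given position of $\xi$ is
$$\frac{q-1}{q+1}\sum_\sigma q^{-|u_\sigma|}=\frac\Lambda q. \tag{8}$$
Indeed, a cycle of even length $n$ contributes $nq^{-n/2}(1+q^{-1})$ to the sum over $\sigma$. A cycle of odd length $n$ contributes $2nq^{-(n+1)/2}$.

### 6.2. The lower bound on $\omega_G$

By (5), (7) and (8), Lemma 7 applies to $\xi$ and $\mathcal F$, with $\pi(x)=q^{-|x|}$ and $\eta=C\Lambda$. Thus
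$$p_{n-j}\le(1-\eta)^{-j}p_{n-1}\quad(1\le j\le n),\qquad\text{where }\ell\eta\to0. \tag{9}$$

Let $n>2\ell$, and suppose that $\xi[0,n-1]$ avoids $\mathcal F$ but $\xi[0,n]$ does not. Then $\xi[0,n]$ ends either with a word of some $\mathcal F_k$, $k\ge2$, or with some $u_\sigma$.

In the second case, choose $u_\sigma$ longest. We claim that it forms a pattern with the preceding letter. Otherwise the last $|u_\sigma|+1$ letters are read from the preceding start $\sigma'$. Since $|u_{\sigma'}|\le|u_\sigma|+1$, the word $u_{\sigma'}$ either ends before position $n$ or is a longer suffix. Both are impossible.

Patterns have length at most $\ell$. Condition on $\xi[0,n-2\ell]$ for the patterns, and use (5), (8) and (9):
$$\begin{aligned}p_{n-1}-p_n&\le(1+o(1))\frac\Lambda q\,p_{n-2\ell}+\sum_{k\ge2}\ \sum_{x\in\mathcal F_k,\ |x|\le n}q^{-|x|}p_{n-|x|}\\&\le\Bigl((1+o(1))\frac\Lambda q+\sum_{k\ge2}(2\rho)^k\Bigr)p_{n-1}\\&=(1+o(1))\frac\Lambda q\,p_{n-1}.\end{aligned}$$
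The error terms are uniform in $n$. Lemma 8 now gives
$$\omega_G\ge q-(1+o(1))\Lambda.$$

### 6.3. The upper bound on $\omega_G$

Put $T=\ell^2$, and let $Y$ count the occurrences of patterns in $\xi[0,T]$. A subscript $\xi$ indicates that the relators are held fixed. Bonferroni's inequality and (8) give
$$\mathbb P_\xi(Y>0)\ge(T-\ell)\frac\Lambda q-\mathbb E_\xi\binom Y2. \tag{10}$$

We average the last term over the $\bar r_i$, conditionally on their lengths. An occurrence is determined by its start and its position. Consider two occurrences, with starts $\sigma$ and $\sigma'$.

*Different cycles.* For fixed $\xi$, a given start on cycle $i$ has its word at a given position with probability at most $q^{-\ell_i/2}$. By independence, these pairs contribute at most $CT^2\Lambda^2$.

*The same cycle, with $u_\sigma$ and $u_{\sigma'}$ disjoint in $\xi$.* The probability is at most $q^{-\ell_i}$. These pairs also contribute at most $CT^2\Lambda^2$.

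*The same cycle, with $u_\sigma$ and $u_{\sigma'}$ overlapping.* Put $n=\ell_i$. There are at most $CTn^3$ choices of starts and positions. We show that each has probability at most $Cq^{-3n/4}$.

If the overlap has fewer than $n/4$ letters, then at least $3n/4$ letters of $\xi$ are prescribed, and the bound follows.

Otherwise, suppose that $u_{\sigma'}$ begins no earlier than $u_\sigma$. The point of $u_\sigma$ where it begins determines a start $\sigma''$ on the cycle. We have $\sigma''\ne\sigma'$. If the two words begin together, this holds because the occurrences are distinct. If not, the preceding letter of $\xi$ is the predecessor of $\sigma''$, but by the definition of a pattern it is not the predecessor of $\sigma'$.

So two specified distinct starts of $\bar r_i$ read the same $\lceil n/4\rceil$ letters. This has probability at most $Cq^{-n/4}$. To see this, cut the cycle outside the two arcs and choose its letters in order. If the directions are opposite, the arcs cannot share an edge, because no nonempty reduced word equals its inverse. So in both cases each letter of the later arc is determined by an earlier letter.

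Given $\bar r_i$, the occurrence of $u_\sigma$ in $\xi$ has probability at most $q^{-n/2}$. This proves the bound $Cq^{-3n/4}$.

By (7), the three cases contribute in total at most
$$CT^2\Lambda^2+CT\sum_i\ell_i^3q^{-3\ell_i/4}=o(T\Lambda).$$
By Markov's inequality and (10), a.a.s.
$$\mathbb P_\xi(Y>0)\ge(1-o(1))\,T\Lambda/q.$$

Divide $\xi$ into blocks of length $T$ separated by gaps of length $\ell$. The same bound holds for each block, conditionally on the earlier blocks. Since the least geodesic words of $G$ contain no pattern,
$$\omega_G\le q\bigl(1-(1-o(1))T\Lambda/q\bigr)^{1/(T+\ell)}\le q-(1-o(1))\Lambda.$$
Together with Section 6.2, this proves $q-\omega_G\sim\Lambda$.

### 6.4. Evaluation of $\Lambda$

For cyclically reduced words, $\ell_i=\ell$ and there is nothing to prove. For the sphere and the ball, suppose that $J=\log_qN\to\infty$, and put $H=2J+\log_qJ$. Since $\theta\le\ell^{-A}$, we have $\ell-H\to\infty$.

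By (6), the probability that some $\ell_i$ is less than $\ell-H$ is at most $CJ^{-1/2}$. So $\Lambda$ a.a.s. equals the sum $\Lambda'$ of its terms with $\ell_i\ge\ell-H$.

The counts at the start of this section give, uniformly for $1\le h\le H$,
$$\mathbb P(\ell_i=\ell-h)=(1+o(1))\,\frac{q-1}{q+1}\,\chi_h\,q^{-h/2}.$$
Here $\chi_h=1$ for even $h$. For odd $h$, $\chi_h=0$ for the sphere and $\chi_h=q^{-1/2}$ for the ball. Therefore
$$\begin{aligned}\mathbb E\Lambda'&=(1+o(1))\,\frac{q-1}{q+1}\,\theta\sum_{1\le h\le H}\chi_h\,\beta_{\ell-h}\,(\ell-h)+O(\ell\theta)\\&=(1+o(1))\,\frac{q-1}{q+1}\,(\beta_\ell+\chi_1\beta_{\ell-1})\,J(\ell-J)\,\theta .\end{aligned}$$
By (6) and independence,
$$\operatorname{Var}\Lambda'\le CN\ell^2\sum_{h\le H}q^{-h/2}q^{h-\ell}\le C\ell^2\theta^2J^{1/2}=o\bigl((\mathbb E\Lambda')^2\bigr).$$
Chebyshev's inequality completes the proof of Theorem A. ∎
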